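\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title[Closed solitons for symplectic curvature flow]{Closed non-K\"ahler solitons for symplectic curvature flow in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}


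\begin{abstract}
We construct expanding solitons for symplectic curvature flow on closed four-manifolds that admit no K\"ahler structure. Ball proved that four-dimensional solitons exist locally, and that complete four-dimensional static solutions are K\"ahler-Einstein. Our examples take the existence result from local to closed manifolds. They also show that the rigidity result fails for solitons, even for closed ones that are arbitrarily close to being static.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A symplectic form $\Omega$ and a compatible almost complex structure $J$ on a manifold $M$ make up an almost-K\"ahler structure, with metric $g=\Omega(\cdot,J\cdot)$. Streets and Tian \cite{ST} extended K\"ahler-Ricci flow to such structures. Their \emph{symplectic curvature flow} is
\begin{equation*}
\partial_t\Omega=-2\rho,\qquad \partial_t g=-2\rho^{1,1}(\cdot,J\cdot)-2\,\Ric^-,
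\end{equation*}
where $\rho$ is the Chern-Ricci form and a superscript minus denotes the $J$-anti-invariant part of a tensor. Its self-similar solutions are the natural candidates for canonical structures on symplectic manifolds.

\begin{definition}
A \emph{soliton} is an almost-K\"ahler structure together with a vector field $V$ and a constant $\lambda$ such that
\begin{equation}\label{eq:sol}
\lambda\Omega+\Lie_V\Omega=-2\rho,\qquad \lambda g+\Lie_Vg=-2\rho^{1,1}(\cdot,J\cdot)-2\,\Ric^-.
\end{equation}
It is \emph{expanding} if $\lambda>0$, \emph{steady} if $\lambda=0$ and \emph{shrinking} if $\lambda<0$. It is \emph{static} if $V=0$.
\end{definition}

In dimension four, closed static solutions were studied by Streets--Tian \cite{ST} and Kelleher \cite{Kel}. Ball \cite{Ball} then classified static solutions locally, and deduced that the complete ones are K\"ahler-Einstein. He also proved, by the Cartan-K\"ahler theorem, that solitons exist locally in abundance. Lauret and Will \cite{LW} found expanding solitons on most four-dimensional symplectic Lie groups, and \cite{Ball} contains another homogeneous example. To our knowledge, every non-K\"ahler four-dimensional soliton in the literature is either local or non-compact. In higher dimensions there are closed non-K\"ahler static solutions \cite{Pook}.

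It is natural to expect that Ball's rigidity theorem extends to closed four-dimensional solitons, so that these are all K\"ahler. The expanding case looks the most favourable: closed expanding Ricci solitons are Einstein \cite{Ivey}, and K\"ahler-Einstein metrics with $c_1<0$ are dynamically stable under the almost Hermitian curvature flow studied in \cite{Smith}.

\subsection{Results}
We show that this expectation is false. Write $N$ for the Nijenhuis tensor of $J$.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is a closed connected four-manifold $M$ carrying a smooth expanding soliton $(\Omega,J,g,V)$, with $\lambda=2$, such that:
\begin{enumerate}
\item $\pi_1(M)$ is not the fundamental group of any closed K\"ahler manifold;
\item $|N|+|V|+|\Ric+g|<\varepsilon$ everywhere, and the curvature of $g$ is bounded by a constant independent of $\varepsilon$.
\end{enumerate}
\end{thm}

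Thus the rigidity of static solutions does not survive an arbitrarily small soliton field, even at the level of topology. Combining Theorem \ref{thm:main} with Ball's theorem gives the following.

\begin{cor}
There are closed four-manifolds that carry a soliton for symplectic curvature flow but no static solution.
\end{cor}

The construction starts from a K\"ahler-Einstein orbifold that maps to a circle and whose complex structure can be moved around a loop in moduli space. On the $L$-fold cyclic cover, we let the complex structure travel once around the loop as we go once around the circle. This solves \eqref{eq:sol} up to an error $O(1/L)$. The linearised equation is not uniformly invertible, because the speed of travel can be changed at little cost. We first solve the equation transversally to these changes, and then find the right speed by Brouwer's fixed point theorem. Two involutions are imposed throughout. One removes the direction normal to the loop, and the other prevents a drift along the cover.

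Several ingredients come from elsewhere. The gauge in \S\ref{sec:eq} is a form of DeTurck's trick \cite{DeT}, and the linearised operator is Koiso's \cite{Koiso}. Rigid configurations of disjoint graphs in a product of curves were used by Catanese--Rollenske \cite{CR}. Lemma \ref{lem:conn} is a real version of Schumacher's horizontal lift \cite{Sch}, and Lemma \ref{lem:liou} is a Liouville theorem of the type proved by Kuchment--Pinchover \cite{KP}. The obstruction in \S\ref{sec:top} is a variant of the Castelnuovo--de Franchis argument \cite{Cat}.

\section{The soliton equation}\label{sec:eq}

This section is local, so it applies equally to orbifolds. Let $S^-$ be the bundle of $J$-anti-invariant symmetric $2$-tensors. Its sections may be viewed as endomorphisms anticommuting with $J$, and hence as $(0,1)$-forms with values in $T^{1,0}$. In particular $S^-$ is a complex vector bundle.

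Take $\lambda=2$. Differentiating $g=\Omega(\cdot,J\cdot)$ along $V$ shows that the $J$-invariant part of $\Lie_Vg$ is $(\Lie_V\Omega)^{1,1}(\cdot,J\cdot)$. Hence \eqref{eq:sol} is equivalent to
\begin{equation}\label{eq:sol2}
\rho+\Omega+\tfrac12\, d(V\lrcorner\,\Omega)=0,\qquad \left(\Ric+g+\tfrac12\Lie_Vg\right)^-=0.
\end{equation}

\subsection{A gauge}
We write the curvature of a unitary connection $A$ on the anticanonical bundle $K^{-1}$ as $-i\rho_A$, so that $\rho_A=\rho$ for the Chern connection. A \emph{background} is an almost-K\"ahler structure $(\Omega,J_0,g_0)$ together with such a connection satisfying $\rho_A=-\Omega$.

A section $h$ of $S^-$ determines the $\Omega$-compatible structure $J=J_0e^h$, with metric $g=g_0(e^h\cdot,\cdot)$. The map $e^{-h/2}:(TM,J_0,g_0)\to(TM,J,g)$ is unitary. Use it to pull back the Chern connection of $K_J^{-1}$, and write the result as $A-i\xi$. Then $\rho=-\Omega+d\xi$. If we define $V$ by
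\[
V\lrcorner\,\Omega=-2\xi,
\]
the first equation of \eqref{eq:sol2} holds automatically. Let $\cE(h)$ be the pullback by $e^{-h/2}$ of the left side of the second equation. Then $\cE$ is a second order operator on $S^-$, and \emph{every solution of $\cE(h)=0$ is an expanding soliton}.

The operator $\cE$ is unchanged when $(\Omega,J_0,A)$ is replaced by its conjugate $(-\Omega,-J_0,\overline A)$. It therefore commutes with any diffeomorphism that preserves or conjugates the background.

If $J_t$ is a path of $\Omega$-compatible structures and $\psi_t=\partial_tg_t$, the equation $\partial_tU=-\frac12\psi_tU$ defines unitary maps $(TM,J_{t_0})\to(TM,J_t)$. We call these maps, and the maps they induce on associated bundles, \emph{canonical transport}. To first order they agree with the identification $e^{-h/2}$ above.

\subsection{The linearisation}

\begin{lem}\label{lem:lin}
Suppose the background is K\"ahler-Einstein with $\Ric=-g$, and $A$ is its Chern connection. Then $\cE(0)=0$, and the derivatives of $\xi$ and $\cE$ at $0$ are
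\[
\dot\xi=-\tfrac12(\dv h)\circ J,\qquad \dot\cE=Ph:=\tfrac12\nabla^*\nabla h-\mathring Rh,
\]
where $\mathring R$ is the usual action of the curvature on symmetric $2$-tensors.
\end{lem}

\begin{proof}
After pullback by $e^{-h/2}$, the variation of the Levi-Civita connection in a direction $v$ is the skew endomorphism $a$ with
\[
g(av_1,v_2)=\tfrac12\big((\nabla_{v_1}h)(v,v_2)-(\nabla_{v_2}h)(v,v_1)\big).
\]
The Chern connection is the complex linear part of the Levi-Civita connection. So the connection on $K^{-1}$ varies by $\frac i2\sum_{k=1}^4g(ae_k,Je_k)=\frac i2(\dv h)(Jv)$, where $e_k$ is an orthonormal basis. This is the first formula, which is due to Mohsen. It gives $\dot V=-(\dv h)^\sharp$.

Since $\operatorname{tr}h=0$, the variation of $\Ric+g$ is $Ph+\frac12\Lie_{(\dv h)^\sharp}g$ \cite[Chapter 1]{Besse}. The last term cancels against $\frac12\Lie_{\dot V}g$.
\end{proof}

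By Koiso's identity \cite{Koiso}, \cite[Chapter 12]{Besse}, on a K\"ahler-Einstein manifold $P$ is the restriction to $S^-$ of the $\bar\partial$-Laplacian on $\Lambda^{0,1}\otimes T^{1,0}$. Thus
\begin{equation}\label{eq:koiso}
P=\cB^*\cB,\qquad \cB h=(\bar\partial h,\bar\partial^*h).
\end{equation}
Hodge theory holds on closed orbifolds \cite{Baily}. So on a closed K\"ahler-Einstein orbifold, the kernel of $P$ twisted by a flat unitary line bundle $\cF$ injects into $H^1(T^{1,0}\otimes\cF)$.

\section{A loop of K\"ahler-Einstein orbifolds}\label{sec:loop}

Our orbifolds have order two along a pair of transverse surfaces. That is, where the surfaces are given by $x_1=0$ and $x_2=0$, the uniformising coordinates are $u_i$ with $u_i^2=x_i$.

\begin{lem}\label{lem:cover}
Let $B_1,B_2$ be transverse closed oriented surfaces in a closed oriented four-manifold. Suppose each is Poincar\'e dual to a sum of products of integral classes of degree one. Then the orbifold of order two along $B_1\cup B_2$ is finitely covered by a manifold.
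\end{lem}

\begin{proof}
On the cover defined by the first homology mod $2$, the classes of $B_1$ and $B_2$ vanish mod $2$. So there is a double cover branched along the preimage of each $B_i$. The fibre product of these two covers is a manifold.
\end{proof}

\subsection{The orbifolds}
Let $\Sigma$ be the compact Riemann surface of
\[
y^{30}=x^5(1-x)^3,
\]
and let $\phi(x,y)=(x,e^{2\pi i/30}y)$. The quotient map $x:\Sigma\to\mathbb P^1$ is branched over $0,1,\infty$, with stabilisers of orders $6,10,15$. Hence $\Sigma$ has genus $11$, and $\phi$ has no fixed point. Let $c$ be complex conjugation and let $\iota=\phi^{15}$. Then $c\phi c=\phi^{-1}$, and the antiholomorphic involutions $c$ and $\phi c$ commute with $\iota$.

The real points with $0<x<1$ form two arcs, which close up to a smooth simple closed curve $\gamma$. Indeed, near $x=0$ and $x=1$ the curve is parametrised by
\[
u\mapsto\big(u^6,\,u(1-u^6)^{1/10}\big),\qquad u\mapsto\big(1-u^{10},\,u(1-u^{10})^{1/6}\big).
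\]
We choose a regular parametrisation $\gamma:\R/\Z\to\Sigma$ with $\iota\gamma(t)=\gamma(-t)$. The curves $\gamma$ and $\phi^5\gamma$ meet exactly once, transversally, over $x=0$. So $\gamma$ is non-separating.

Since $\iota$ reverses $[\gamma]\ne0$, its $(-1)$-eigenspace in $H^1(\Sigma;\mathbb Q)$ is a non-zero symplectic subspace. The involutions $c$ and $\phi c$ preserve this subspace and reverse the cup product, so each fixes a non-zero vector in it. We can therefore choose harmonic $1$-forms $\theta_1,\theta_2$, representing primitive integral classes, with
\[
\iota^*\theta_j=-\theta_j,\qquad c^*\theta_1=\theta_1,\qquad(\phi c)^*\theta_2=\theta_2.
\]

On $X=\Sigma\times\Sigma$, with points $(z,w)$, put
\begin{gather*}
\Gamma=\{w=z\}\sqcup\{w=\phi z\},\qquad F_t=\{z=\gamma(t)\},\qquad\theta=z^*\theta_1+w^*\theta_2,\\
\sigma(z,w)=(cz,\phi cw),\qquad\nu(z,w)=(\iota z,\iota w).
\end{gather*}
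The commuting involutions $\sigma$ and $\nu$ preserve $\Gamma$. The first is antiholomorphic and preserves $F_t$ and $\theta$. The second is holomorphic, takes $F_t$ to $F_{-t}$, and reverses $\theta$. Both have fixed points. So there is a map $\vartheta:X\to\R/\Z$ with
\[
d\vartheta=\theta,\qquad\vartheta\circ\sigma=\vartheta,\qquad\vartheta\circ\nu=-\vartheta.
\]

Let $Y_t$ be the complex orbifold obtained from $X$ by giving order two to $\Gamma\cup F_t$. These curves cross normally for every $t$, so the $Y_t$ form a smooth family $\cY\to\R/\Z$. The involutions act on $\cY$, with $\sigma$ fixing $t$ and $\nu$ reversing it.

The canonical class of $Y_t$ is $K_X+\frac12(\Gamma+F_t)$, the sum of an ample and an effective class. Its degree on each component of $\Gamma$ is $40-10+\frac12>0$, and it is positive on every other curve. Hence it is ample. Apply the Aubin--Yau theorem \cite{Aubin,Yau} on a smooth Galois cover, which exists by Lemma \ref{lem:cover}. This gives a unique K\"ahler metric $g_t$ on $Y_t$ with $\Ric=-g_t$. The family $g_t$ is invariant under $\sigma$ and $\nu$, and it is smooth in $t$ by the implicit function theorem. We write $\omega_t$, $J_t$, $P_t$ for the associated objects.

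\subsection{Deformations}
Let $\cF_s$ be the flat unitary line bundle with holonomy $\exp(is\int\theta)$.

\begin{lem}\label{lem:coh}
If $s\notin2\pi\Z$, then $H^1(Y_t,T^{1,0}\otimes\cF_s)=0$. The space $H^1(Y_t,T^{1,0})$ is one-dimensional and is spanned by the Kodaira--Spencer class $\mathrm{ks}_t$ of the family. Moreover $[\theta^{0,1}]\cup\mathrm{ks}_t\neq0$ in $H^2(Y_t,T^{1,0})$.
\end{lem}

\begin{proof}
Holomorphic vector fields on $Y_t$ are vector fields on $X$ tangent to $\Gamma$ and $F_t$. So we must compute the cohomology of the sheaf $T_X(-\log(\Gamma+F_t))$. The normal bundle of $F_t$ is trivial, and there are exact sequences
\begin{gather}
0\to T_X(-\log\Gamma)\to T_X\to N_\Gamma\to0,\label{eq:seq1}\\
0\to T_X(-\log(\Gamma+F_t))\to T_X(-\log\Gamma)\to\mathcal O_{F_t}\to0.\label{eq:seq2}
\end{gather}

We claim that $T_X(-\log\Gamma)\otimes\cF_s$ has $H^0=H^1=0$ for every $s$. Since $T_\Sigma$ and $N_\Gamma$ have negative degree, neither $T_X\otimes\cF_s$ nor $N_\Gamma\otimes\cF_s$ has sections. By \eqref{eq:seq1}, it suffices to show that $H^1(T_X\otimes\cF_s)\to H^1(N_\Gamma\otimes\cF_s)$ is injective.

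If $s\notin2\pi\Z$, then $\cF_s$ is non-trivial on each factor of $X$, because $\theta_1$ and $\theta_2$ are primitive. It then has no sections on either factor, and the K\"unneth formula gives $H^1(T_X\otimes\cF_s)=0$. If $s=0$, the map is the endomorphism $(a,b)\mapsto(b-a,\,b-\phi_*a)$ of $H^1(T_\Sigma)^{\oplus2}$. Its kernel is dual to the space of $\phi$-invariant holomorphic quadratic differentials. These descend to $\mathbb P^1$ with at most three simple poles, so they vanish. This proves the claim.

By the claim, the connecting maps of \eqref{eq:seq2} give an isomorphism and an injection
\[
H^0(F_t,\cF_s)\cong H^1(Y_t,T^{1,0}\otimes\cF_s),\qquad H^1(F_t,\mathcal O)\hookrightarrow H^2(Y_t,T^{1,0}).
\]
The first takes the normal velocity $\gamma'(t)\neq0$ to $\mathrm{ks}_t$, which proves the first two assertions. Connecting maps commute up to sign with multiplication by $[\theta^{0,1}]\in H^1(X,\mathcal O)$. This class restricts to $[\theta_2^{0,1}]\ne0$ on $F_t$, which proves the last assertion.
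\end{proof}

The bundles $K^{-1}$ and $S^-$ of the fibres form bundles over $\cY$, which we denote by the same symbols.

\begin{lem}\label{lem:conn}
There is a unitary connection $A$ on $K^{-1}\to\cY$ with the following properties.
\begin{enumerate}
\item It restricts to the Chern connection on each fibre, is preserved by $\nu$, and is conjugated by $\sigma$.
\item Let $\bm\Omega=-\rho_A$, and define $Z$ by $Z\lrcorner\,\bm\Omega=0$ and $dt(Z)=1$. The flow of $Z$ identifies the fibres symplectically, and $A$-parallel transport along $Z$ is canonical transport.
\item The derivative $\psi=\partial_tg_t$, taken along $Z$, spans $\ker P_t$ over $\C$ and represents a non-zero multiple of $\mathrm{ks}_t$. It satisfies $\sigma^*\psi=\psi$ and $\nu^*\psi=-\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
A connection satisfying (1) exists by a partition of unity and averaging. The closed form $\bm\Omega$ restricts to $\omega_t$ on the fibres, so $Z$ is well defined and its flow preserves $\bm\Omega$.

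Trivialise the family by this flow, and trivialise $K^{-1}$ in the $t$-direction by canonical transport. Then $A=A_t+if\,dt$, where $A_t$ is the Chern connection of $J_t$ and $f$ is a real function on $\cY$. The condition $Z\lrcorner\,\bm\Omega=0$ and Lemma \ref{lem:lin} give
\[
(\dv\psi)^\sharp=2J\nabla f
\]
on each fibre.

Replacing $A$ by $A+i\eta\,dt$ adds the fibrewise Hamiltonian field $W=-J\nabla\eta$ to $Z$, and adds $\Lie_Wg_t$ to $\psi$. Since $\Ric=-g_t$, we have $(\dv\Lie_Wg_t)^\sharp=J\nabla(d^*d+2)\eta$. Choose $\eta=-2(d^*d+2)^{-1}f$ on each fibre. Both $f$ and $\eta$ are odd under $\sigma$ and under $\nu$, so (1) still holds. Now $\dv\psi=0$, so the new $f$ is constant on the fibres. Being odd under $\sigma$, it vanishes. This proves (2).

Differentiating $\Ric+g_t=0$ and using $\dv\psi=0$ gives $P_t\psi=0$. As $\partial_tJ_t=J_t\psi$, the section $\psi$ represents a non-zero multiple of $\mathrm{ks}_t$. So (3) follows from Lemma \ref{lem:coh}.
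\end{proof}

\subsection{A Liouville theorem}
Let $\widetilde Y_t$ be the infinite cyclic cover of $Y_t$ on which $\vartheta$ is real-valued. It is connected, because $\theta$ is primitive. Let $\sT$ be the deck transformation with $\sT^*\vartheta=\vartheta+1$, and lift $\sigma$ so that it preserves $\vartheta$. We call $\sT$-invariant sections \emph{periodic}.

\begin{lem}\label{lem:liou}
There is a smooth section $\chi$ of $S^-\to\cY$, invariant under $\sigma$ and $\nu$, such that $\psi_1=\vartheta\psi+\chi$ satisfies $P_t\psi_1=0$ on each $\widetilde Y_t$. Every $\sigma$-invariant solution of $P_tu=0$ on $\widetilde Y_t$ with polynomial growth is a real linear combination of $\psi$ and $\psi_1$.
\end{lem}

\begin{proof}
We omit the subscript $t$. The commutator $\Theta=[\cB,\vartheta]$ is a periodic bundle map. Since $\cB\psi=0$, we have $P(\vartheta\psi)=\cB^*\Theta\psi$. This is periodic and is orthogonal to $\ker P$ on $Y$. So there is a unique periodic $\chi\perp\ker P$ with $P\chi=-P(\vartheta\psi)$. It is smooth in $t$ because $\dim\ker P$ is constant, and it is invariant by uniqueness.

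Now let $Pu=0$ and $|u|=O(1+|\vartheta|^m)$. The derivatives of $u$ satisfy the same bound, by elliptic estimates. By Lemma \ref{lem:coh}, for $s\notin2\pi\Z$ the operator $P$ is invertible on sections $v$ with $\sT^*v=e^{is}v$. Let $f$ be a compactly supported smooth section, and let $b$ be a smooth function on $\R/2\pi\Z$ vanishing near $0$. Put
\[
v=\int b(s)\,P^{-1}\Big(\sum_ne^{-ins}(\sT^n)^*f\Big)\,ds.
\]
The integrand is smooth in $s$, so $v$ and its derivatives decay faster than any power of $\vartheta$. Hence $\langle u,Pv\rangle=0$. As $b$ is arbitrary, the Fourier transform of the sequence $n\mapsto\langle u,(\sT^n)^*f\rangle$ is a distribution supported at $s=0$. The sequence is therefore a polynomial, of degree at most $m$. As $f$ is arbitrary, $(\sT^*-1)^{m+1}u=0$.

The solutions killed by $\sT^*-1$ are the complex multiples of $\psi$, and $(\sT^*-1)\psi_1=\psi$. So if $u$ is not in the complex span of $\psi$ and $\psi_1$, there is a solution $u'$ with $(\sT^*-1)u'\in\psi_1+\C\psi$. Put
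\[
\Phi=\cB\psi_1=\Theta\psi+\cB\chi.
\]
Then $\Phi$ is periodic, $\cB^*\Phi=0$, and $\cB u'=\vartheta\Phi+\Phi'$ with $\Phi'$ periodic. Applying $\cB^*$ gives $\Theta^*\Phi=\cB^*\Phi'$. Pairing with $\psi$ over $Y$ gives $\langle\Phi,\Theta\psi\rangle=0$. Also $\langle\Phi,\cB\chi\rangle=0$, so $\Phi=0$. But the first component of $\Phi$ is $\theta^{0,1}\wedge\psi+\bar\partial\chi$, which is non-zero by Lemma \ref{lem:coh}.

Thus $u$ is a complex combination of $\psi$ and $\psi_1$. The involution $\sigma$ is antilinear and fixes both, so the coefficients are real when $u$ is $\sigma$-invariant.
\end{proof}

\section{Existence of closed solitons}\label{sec:exist}

\subsection{Slowly varying backgrounds}
Fix an even smooth function $\kappa\geq0$, supported in $[-\frac14,\frac14]$, with integral $1$. Let $\beta$ be the convolution of $\kappa$ with $\max(0,1-|x|)$. To a sequence $(a_j)_{j\in\Z}$ we associate the function $a(x)=\sum_ja_j\beta(x-j)$. On $[j+\frac14,j+\frac34]$ it is the linear interpolation of $a_j$ and $a_{j+1}$, and
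\[
a''(x)=\sum_j(\Delta a)_j\,\kappa(x-j),\qquad(\Delta a)_j=a_{j+1}-2a_j+a_{j-1}.
\]

A \emph{profile} of period $L\in\mathbb N$ is a strictly increasing sequence $\tau_j$ with $\tau_{-j}=-\tau_j$ and $\tau_{j+L}=\tau_j+1$. Put
\[
p_j=\tau_{j+1}-\tau_j,\qquad\bar p_j=\tfrac12(p_j+p_{j-1}),\qquad\ell_j=\log(p_j/p_{j-1}).
\]
We call the profile \emph{$\delta$-flat} if $p_j\le\delta$ and $|\ell_j|\le\delta$ for all $j$. Then $|\tau^{(m)}|\le C_m\delta\,\tau'$ for $m\ge2$. Throughout this section $\delta$ is small, and constants $C$ do not depend on $\delta$, on $L$ or on the $\delta$-flat profile.

Let $\widehat\cY$ be the $\Z^2$-cover of $\cY$ on which $\vartheta$ and $t$ are real-valued. Define
\[
\widetilde M_\tau=\{t=\tau(\vartheta)\}\subset\widehat\cY,
\]
and let $M_\tau$ be its quotient by the deck transformation $(\vartheta,t)\mapsto(\vartheta+L,t+1)$. This is a closed four-dimensional orbifold on which $\sigma$ and $\nu$ act. From now on, \emph{invariant} means invariant under both. We write $p$ for the positive invariant function $\tau'(\vartheta)$ on $M_\tau$.

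The function $Z\vartheta$ is bounded, so $Z(t-\tau(\vartheta))\ge\frac12$. Hence each flow line of $Z$ meets $\widetilde M_\tau$ exactly once, transversally. Projection along $Z$ identifies $TM_\tau$ with the vertical tangent bundle of $\cY$. It thereby gives $M_\tau$ an almost complex structure $J_0$ compatible with $\Omega=\bm\Omega|_{M_\tau}$. Together with the restriction of $A$, this is a background, which is preserved by $\nu$ and conjugated by $\sigma$. Let $\cE_\tau$ be its operator. Sections of $S^-\to\cY$ restrict to sections of $S^-\to M_\tau$.

We will use the following \emph{local description}. Take a point of $\widetilde M_\tau$ at which $t=t_0$, and identify $\widetilde M_\tau$ with $\widetilde Y_{t_0}$ by following the flow lines of $Z$. Then $\Omega=\omega_{t_0}$ and
\[
J_0(y)=J_{t_0+\mathsf s(y)}(y),\qquad\text{where }\mathsf s=t|_{\widetilde M_\tau}-t_0.
\]
Identify bundles by canonical transport from $t_0$ to $t_0+\mathsf s(y)$. Since $Z$ lies in the kernel of the curvature of $A$, Lemma \ref{lem:conn}(2) shows that $A$ becomes the Chern connection of $J_{t_0}$. On a ball of fixed radius about the point, $\mathsf s$ and all its derivatives are $O(p)$, and $p$ is comparable to its value at the centre. As $\cY$ is compact, H\"older norms and Schauder estimates on $M_\tau$, taken in uniformising charts, are uniform.

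\subsection{The error}
On a fibre, $P_t\psi=P_t\psi_1=0$. So there are smooth sections $W_2,W_3$ of $S^-\to\cY$ such that, for every function $a$ of one variable,
\begin{equation}\label{eq:W}
P_t\big(a(\vartheta)\psi+a'(\vartheta)\chi\big)=a''(\vartheta)W_2+a'''(\vartheta)W_3.
\end{equation}
Explicitly, $W_2=\frac12[[P_t,\vartheta],\vartheta]\psi+[P_t,\vartheta]\chi$ and $W_3=\frac12[[P_t,\vartheta],\vartheta]\chi$. For a real sequence $r$, define sections over $\widehat\cY$ by
\begin{gather*}
E_j=\beta(\vartheta-j)\psi+\beta'(\vartheta-j)\chi,\\
\cW(r)=\sum_jr_j\big(\kappa(\vartheta-j)W_2+\kappa'(\vartheta-j)W_3\big).
\end{gather*}
On each fibre we then have
\begin{equation}\label{eq:E}
\sum_jE_j=\psi,\qquad\sum_jjE_j=\psi_1,\qquad P_t\sum_ja_jE_j=\cW(\Delta a).
\end{equation}

Let $\mathcal S$ be the space of odd $L$-periodic real sequences. It contains $\Delta\tau$ and $\ell$. If $r\in\mathcal S$, then $\cW(r)$ defines an invariant section on $M_\tau$. For sections $k$ on $M_\tau$ and for $r\in\mathcal S$, we use the weighted norms
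\[
\|k\|_m=\|p^{-2}k\|_{C^{m,1/2}(M_\tau)},\qquad\|r\|=\max_j|r_j|/\bar p_j^{\,2}.
\]
Let $P_\tau=\frac12\nabla^*\nabla-\mathring R_t$ on $M_\tau$. Here $\nabla$ is the Chern connection of $(\Omega,J_0)$, and $\mathring R_t$ is the curvature term of the fibres, restricted from $\cY$. This operator is elliptic and self-adjoint, and it commutes with $\sigma$ and $\nu$. Define $\cQ$ by
\begin{equation}\label{eq:Q}
\cE_\tau(p\chi+k)=\cW(\Delta\tau)+P_\tau k+\cQ(k).
\end{equation}
It takes invariant sections to invariant sections.

\begin{lem}\label{lem:Q}
We have $\|\cQ(0)\|_0\le C$. If $\|k\|_2,\|k'\|_2\le1/\delta$, then
\[
\|\cQ(k)-\cQ(k')\|_0\le C\delta\,\|k-k'\|_2.
\]
\end{lem}

\begin{proof}
Work on a ball of fixed radius in the local description. There $J_0e^h=J_{t_0}e^{h'}$, where $h'=\mathsf s\psi+h$ up to terms of second order in $(\mathsf s,h)$. We have two identifications of the anticanonical bundle of this structure with that of $J_{t_0}$: canonical transport followed by $e^{-h/2}$, and $e^{-h'/2}$. They differ by a phase which is also of second order. So Lemma \ref{lem:lin} gives
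\begin{equation}\label{eq:taylor}
\cE_\tau(h)=P_{t_0}(\mathsf s\psi+h)+\mathcal R.
\end{equation}
Here $\mathcal R$ is a smooth function of the point of $\cY$ and of the $2$-jet of $(\mathsf s,h)$, and it vanishes to second order at the zero jet.

Let $\vartheta_0$ be the function $\vartheta$ on the fibre $\widetilde Y_{t_0}$. The function $\vartheta$ on $\widetilde M_\tau$ equals $\vartheta_0+O(p)$, and the sections $\chi,W_2,W_3$ likewise differ by $O(p)$ from their values on the fibre. All derivatives of $\tau$ are $O(p)$. Hence, in every $C^m$ norm on the ball,
\[
\mathsf s=\tau(\vartheta_0)-t_0+O(p^2),\qquad p\chi=\tau'(\vartheta_0)\chi_{t_0}+O(p^2).
\]
Substitute these in \eqref{eq:taylor} and apply \eqref{eq:W} with $a=\tau-t_0$. We obtain $\cE_\tau(p\chi)=\cW(\Delta\tau)+O(p^2)$, which is the first estimate.

If $\|k\|_2\le1/\delta$, then $p\chi+k$ is $O(\delta)$ in $C^{2,1/2}$. By \eqref{eq:taylor}, the derivative of $\cE_\tau$ at $p\chi+k$ differs from $P_{t_0}$ by a second order operator whose coefficients are $O(\delta)$ in $C^{0,1/2}$. The same is true of $P_\tau$. This gives the second estimate.
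\end{proof}

\subsection{The linear estimate}
For an invariant section $k$ on $M_\tau$, let $(\Lambda k)_j$ be the real $L^2$ product of its lift with $E_j$ over $\widetilde M_\tau$. Since $\nu^*E_j=-E_{-j}$, we have $\Lambda k\in\mathcal S$.

\begin{lem}\label{lem:inv}
If $\delta$ is small enough, the following holds. For every invariant $f\in C^{0,1/2}$ there is a unique pair $(k,r)$, with $k\in C^{2,1/2}$ invariant and $r\in\mathcal S$, such that
\[
P_\tau k+\cW(r)=f,\qquad\Lambda k=0.
\]
It satisfies $\|k\|_2+\|r\|\le C\|f\|_0$.
\end{lem}

\begin{proof}
The map $(k,r)\mapsto(P_\tau k+\cW(r),\Lambda k)$ has index zero, because $P_\tau$ is self-adjoint and $\mathcal S$ is finite-dimensional. So it is enough to prove the estimate.

Suppose it fails. Then there are $\delta_n$-flat profiles with $\delta_n\to0$, and solutions with $\|k_n\|_2+\|r_n\|=1$ and $\|f_n\|_0\to0$. By the Schauder estimates, $\sup|p^{-2}k_n|+\|r_n\|$ is bounded away from zero. Choose $j_n$ so that the larger of these two terms is attained at the index $j_n$, or at a point with $|\vartheta-j_n|\le1$. Apply a deck transformation of $\widehat\cY$ that moves $j_n$ to $0$ and moves $\tau_{j_n}$ into $[0,1]$. Divide the solution by $\bar p_{j_n}^{\,2}$, and note that $p/\bar p_{j_n}\to1$ locally uniformly.

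A subsequence converges, locally in $C^2$, to a non-zero pair $(k,r)$ on some fibre $\widetilde Y_t$. Both $k$ and $r$ are bounded, $k$ is $\sigma$-invariant, and
\[
P_tk+\cW(r)=0,\qquad\langle k,E_j\rangle=0\quad\text{for all }j.
\]

Choose a real sequence $a$ with $\Delta a=r$. It grows at most quadratically. By \eqref{eq:E}, the section $k+\sum a_jE_j$ is a $\sigma$-invariant solution of $P_tu=0$ with polynomial growth. By Lemma \ref{lem:liou} and \eqref{eq:E}, after adding an affine sequence to $a$ we have $k=-\sum a_jE_j$. The orthogonality conditions now say that
\[
\sum_ja_j\,m_{j-l}=0\quad\text{for all }l,\qquad m_j=\langle E_j,E_0\rangle.
\]

The sequence $m$ is finitely supported. Its Fourier transform at $s$ is the squared $L^2$ norm, over one period, of the complexified section $\sum_je^{ijs}E_j$. On the open set $\frac14<\vartheta<\frac34$, this section equals $\psi+(e^{is}-1)\psi_1$. The sections $\psi$ and $\psi_1$ are linearly independent on the connected orbifold $\widetilde Y_t$. They are real analytic, so they are independent on every open subset. Hence the Fourier transform of $m$ vanishes nowhere.

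Since $a$ is tempered, it follows that $a=0$. Then $k=0$ and $r=0$, a contradiction.
\end{proof}

\subsection{Choosing the profile}

\begin{thm}\label{thm:orb}
For every sufficiently large $L$, there is a profile $\tau$ of period $L$ and a smooth section $h$ on $M_\tau$ such that
\[
\cE_\tau(h)=0,\qquad\sup p+\|h\|_{C^{2,1/2}}\le C/L.
\]
\end{thm}

\begin{proof}
By Lemmas \ref{lem:Q} and \ref{lem:inv} and the contraction mapping theorem, we can fix $C_0\ge1$ and $0<\delta<1/C_0$ with the following property. For every $\delta$-flat profile, the equations
\[
P_\tau k+\cW(r)=-\cQ(k),\qquad\Lambda k=0
\]
have a unique solution with $k$ invariant, $r\in\mathcal S$ and $\|k\|_2+\|r\|\le C_0$. By \eqref{eq:Q},
\begin{equation}\label{eq:reduced}
\cE_\tau(p\chi+k)=\cW(\Delta\tau-r).
\end{equation}
For fixed $L$, the flow of $Z$ identifies all the $M_\tau$ with one another, and the data depend smoothly on $\tau$. So $r$ depends continuously on $\tau$.

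It remains to arrange that $\Delta\tau=r$. Consider the compact convex set
\[
\mathcal K=\Big\{\ell\in\mathcal S:\ \max_j|\ell_j|\le\delta,\ \ \sum_{j=1}^L|\ell_j|\le2C_0\Big\}.
\]
Each $\ell\in\mathcal K$ comes from a unique profile of period $L$. Indeed, $\ell$ determines the ratios of the $p_j$, its oddness gives $p_{j+L}=p_j=p_{-1-j}$, and we normalise by $\sum_{j=1}^Lp_j=1$. This profile satisfies $p_j\le e^{2C_0}/L$. So it is $\delta$-flat once $L\ge2C_0e^{2C_0}/\delta$, which we now assume.

Since $(\Delta\tau)_j=p_j-p_{j-1}$, we have
\[
\ell_j=2\operatorname{artanh}\frac{(\Delta\tau)_j}{2\bar p_j}.
\]
Define $\ell^*\in\mathcal S$ by
\[
\ell_j^*=2\operatorname{artanh}\frac{r_j}{2\bar p_j}.
\]
We have $|r_j|/(2\bar p_j)\le\frac12C_0\bar p_j\le\frac12$, and therefore $|\ell_j^*|\le2C_0\bar p_j$. Hence $\max|\ell_j^*|\le\delta$. Since $\sum_{j=1}^L\bar p_j=1$, we also get $\sum_{j=1}^L|\ell^*_j|\le2C_0$.

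Thus $\ell\mapsto\ell^*$ is a continuous map of $\mathcal K$ to itself, and it has a fixed point by Brouwer's theorem. There $\Delta\tau=r$, so $h=p\chi+k$ solves $\cE_\tau(h)=0$ by \eqref{eq:reduced}. The bounds follow from $p\le e^{2C_0}/L$ and $\|k\|_2\le C_0$. The linearisation of $\cE_\tau$ at $h$ is close to $P_\tau$ and hence elliptic, so $h$ is smooth.
\end{proof}

By the local description, on each ball of fixed radius this soliton is within $C/L$ in $C^2$ of a K\"ahler-Einstein fibre, and $|\xi|\le C/L$. So it satisfies the bounds in Theorem \ref{thm:main}(2) when $L$ is large. These bounds pass to finite covers.

\section{The fundamental group}\label{sec:top}

We complete the proof of Theorem \ref{thm:main} by finding a connected manifold $M$ that finitely covers $M_\tau$ and satisfies (1). The obstruction is the following.

\begin{lem}\label{lem:nonkahler}
Let $M$ be a closed connected manifold. Suppose that $a_1,b_1,a_2,b_2\in H^1(M;\R)$ satisfy
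\[
a_1a_2=a_1b_2=b_1a_2=b_1b_2=0,
\]
and that $a_1b_1$ and $a_2b_2$ are linearly independent. Then $\pi_1(M)$ is not the fundamental group of a closed K\"ahler manifold.
\end{lem}

\begin{proof}
The hypothesis depends only on $\pi_1(M)$, since $H^2(\pi_1(M);\R)$ injects into $H^2(M;\R)$. So suppose that $M$ itself is K\"ahler, necessarily of complex dimension $n\ge2$.

The $(1,0)$-parts of $a_j$ and $b_j$ are non-zero holomorphic $1$-forms $\alpha_j$ and $\beta_j$. An exact holomorphic $2$-form is zero, so
\[
\alpha_1\wedge\alpha_2=\alpha_1\wedge\beta_2=\beta_1\wedge\alpha_2=0.
\]
The four forms are therefore proportional on a dense open set. Hence $\alpha_j\wedge\beta_j=0$, and $a_jb_j$ has type $(1,1)$. The classes $a_1b_1$ and $a_2b_2$ have zero squares and zero product. They thus span a totally isotropic plane for the form $\int xy\,\omega^{n-2}$ on $H^{1,1}_\R$. This form is Lorentzian by the Hodge index theorem, a contradiction.
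\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The space underlying $M_\tau$ is the connected $L$-fold cyclic cover $X_L$ of $X$ defined by $\theta$. On it, $t=\tau(\vartheta)$ is a map to $\R/\Z$ with $[dt]=[\theta]/L$. The orbifold has order two along the preimage of $\Gamma$ and along
\[
D=\{z=\gamma(t)\}.
\]
The surface $D$ is the transverse preimage of the diagonal under the map $(z,\gamma(t)):X_L\to\Sigma\times\Sigma$. Since $H^2(\Sigma\times\Sigma;\Z)$ is generated by products of classes of degree one, Lemma \ref{lem:cover} applies. So $M_\tau$ is finitely covered by a manifold.

The surface $D$ is also the transverse preimage of the knot $\{(\gamma(t),t)\}$ under $(z,t):X_L\to\Sigma\times\R/\Z$. We find the required classes on a branched cover of this three-manifold.

Choose $\zeta\in H^1(\Sigma;\Z)$ with $\zeta(\gamma)=1$, and let $\Sigma'\to\Sigma$ be the fourfold cyclic cover that it defines. The preimage of $\gamma$ is a single circle $\gamma'$, parametrised by $\R/4\Z$. In $\Sigma'\times\R/4\Z$, the preimage of the knot consists of the four homologous circles $\{(\gamma'(t+i),t)\}$, $i=0,1,2,3$. Their total class is even, so there is a double cover branched along them. Let $G$ be the pullback of this cover to $\Sigma'\times\R/8\Z$. It is a closed connected oriented three-manifold.

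Let $U\subset\Sigma'$ be an annular neighbourhood of $\gamma'$. Rotating $U$ through $-t$ at time $t$ gives a product structure on $U\times\R/4\Z$ in which the four circles have the form $\{\mathrm{pt}\}\times\R/4\Z$. Take a disc in $U$ containing these four points. Its double cover branched at the points is a surface $S_0$ of genus one. The monodromy of $S_0$ around $\R/4\Z$ is a deck transformation, so $G$ contains $S_0\times\R/8\Z$.

Let $a_2,b_2\in H^1(G;\R)$ be the classes defined by a handle of $S_0$, with compact support in the interior of $S_0\times\R/8\Z$. Their product is Poincar\'e dual to a circle $\{\mathrm{pt}\}\times\R/8\Z$, on which the pullback of $\zeta$ takes the value $8$. Hence $a_2b_2\zeta\ne0$ in $H^3(G;\R)$.

Let $a_1,b_1$ be pulled back from a handle of $\Sigma'$ disjoint from $U$. Then $a_1b_1$ is a non-zero multiple of the pullback $\mu$ of the generator of $H^2(\Sigma)$, so $a_1b_1\zeta=0$. The four mixed products vanish, because the supports are disjoint.

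The pullback of $G$ along $(z,t)$ is a finite orbifold cover of $M_\tau$. Let $M$ be a connected finite cover of $M_\tau$ that factors through both this cover and the manifold cover found above. Then $M$ is a closed manifold with a map to $G$, and we pull all the classes back to it.

The map $M\to\Sigma\times\Sigma$ has non-zero degree, so it is injective on real cohomology. Hence $a_1b_1\ne0$ on $M$. As $H^3(G;\R)$ is one-dimensional, $a_2b_2\zeta$ is a non-zero multiple of $\mu\cup[dt]$. On $M$ this last class equals $L^{-1}\mu\cup w^*[\theta_2]$, which is non-zero. Since $a_1b_1\zeta=0$, the classes $a_1b_1$ and $a_2b_2$ are linearly independent on $M$.

Lemma \ref{lem:nonkahler} now gives (1). The soliton of Theorem \ref{thm:orb} lifts to $M$, and it satisfies (2) when $L$ is large.
\end{proof}

\begin{remark}[Higher dimensions]
The product of one of these solitons with closed surfaces of curvature $-1$ is again a soliton, and Lemma \ref{lem:nonkahler} still applies to it. So Theorem \ref{thm:main} holds in every even dimension at least four.
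\end{remark}

\begin{remark}[Remaining cases]
Our argument concerns expanding solitons only. We do not know whether a closed four-dimensional steady or shrinking soliton must be K\"ahler. We have also not determined whether the vector fields of our examples are gradients. The question raised in \cite{Ball} about the generality of gradient solitons is not addressed here.
\end{remark}

\end{document}
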